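\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\Ci}{\mathscr{C}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[An energy method for partially expanding maps]{An energy method for quenched random perturbations of partially expanding maps on the torus}
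\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{37C30 (primary), 37A25, 37D30, 37H12 (secondary)}

\keywords{Circle extension, random perturbation, transfer operator, decay of correlations, hypocoercivity}

\begin{abstract}
Nakano and Wittsten proved that quenched correlations decay exponentially for small random perturbations of a partially captive circle extension of an expanding circle map. We give a short, self-contained proof. It rests on one energy inequality on the torus, obtained from an orthogonal projection and integration by parts, and it uses no frequency decomposition, oscillatory integrals, pseudodifferential operators or spectral perturbation theory. The proof applies whenever the fiber function is not cohomologous to a constant, and it gives a bound on $H^1$ that is uniform over all sequences of nearby maps.
\end{abstract}

\maketitle

\section*{Introduction}

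The transfer operator of an expanding map makes densities smoother, and this is the source of exponential decay of correlations. Along a neutral direction there is no such smoothing, so mixing has to come from another mechanism. The standard test case is the map
\begin{equation}\label{eq:skew}
f(x,s)=(E(x),\,s+\tau(x)\bmod 1)
\end{equation}
on $\T^2=\Sone\times\Sone$. Here $\Sone=\R/\Z$, the maps $E:\Sone\to\Sone$ and $\tau:\Sone\to\R$ are of class $\Ci^\infty$, and $\min E'>1$.

Dolgopyat~\cite{Dolgopyat} showed by his method of oscillatory cancellation that $f$ mixes exponentially unless $\tau$ is cohomologous to a constant. Tsujii~\cite{Tsujii08} studied the related suspension semi-flows by means of a transversality condition, and Butterley and Eslami~\cite{BE} combined the two approaches to treat piecewise $\Ci^2$ maps. Faure~\cite{Faure} obtained a spectral gap by semiclassical analysis under a condition called \emph{partial captivity}. This condition is generic, but strictly stronger than the cohomological one, see Nakano, Tsujii and Wittsten~\cite{NTW}. Chen and Hu~\cite{CH} carried out a semiclassical analysis under the cohomological condition alone. Recently, Castorrini and Fernando~\cite{CF} proved a Dolgopyat estimate over partially hyperbolic base maps. All of these works decompose densities by frequency, and estimate the high frequencies by a separate argument.

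Random perturbations were treated by Nakano and Wittsten~\cite{NW}. Their main theorem \cite[Theorem 1.6]{NW} says that small random perturbations of a partially captive map have exponentially decaying quenched correlations. For high frequencies in $s$, they develop a semiclassical calculus with remainders uniform in the noise, together with a perturbation theory for partial captivity. For the other frequencies they use Lasota--Yorke inequalities, an analysis of the peripheral spectrum, a multiplicative ergodic theorem and a stability theorem for Lyapunov exponents. Building on these estimates, Chung, Nakano and Wittsten~\cite[Theorem A]{CNW} later showed that the constant in the decay estimate can be taken independent of the noise parameter.

In this paper we prove the theorem of Nakano and Wittsten, with such a uniform constant and under the cohomological condition alone, see Theorem~\ref{thm:main}. All frequencies are handled by a single inequality. Let $v$ be the image of $u$ under the normalized transfer operator of a fixed number of maps. We show that
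\[
\norm{\nabla v}^2\le\tfrac12\norm{\nabla u}^2
+A\big(\norm{u}^2-\norm{v}^2\big)+A\big(\norm{\partial_su}^2-\norm{\partial_sv}^2\big)
\]
in suitably weighted $L^2$ norms. The terms on the right have the form of a loss from $u$ to $v$, so the Poincar\'e inequality turns this into a strict contraction of an equivalent $H^1$ norm. The only dynamical input is that backward orbits of a point carry the horizontal direction to lines of different slopes.

Several ingredients are borrowed. Combining a degenerate dissipation with a Poincar\'e inequality in a modified energy is the scheme of hypocoercivity in kinetic theory, see Villani~\cite{Villani} and Dolbeault, Mouhot and Schmeiser~\cite{DMS}. The orthogonal projection we use is the one behind Gordin's martingale method~\cite{Gordin}. The link between slopes and cohomology in Section~\ref{sec:slopes} is a version of the arguments in \cite[Theorem 1.4]{Tsujii08} and \cite[Proposition 1]{BE}. Averaged expansion of covectors, of which Proposition~\ref{prop:slopes} is an instance, also underlies the Sobolev estimates of Tsujii~\cite{Tsujii22} and of DeWitt and Dolgopyat~\cite{DD}. What we believe to be new is the inequality above and its proof, Lemma~\ref{lem:energy}. No result from the cited papers is used in the proofs.

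Section~\ref{sec:model} sets up the model, states a uniform spectral gap (Theorem~\ref{thm:gap}) and deduces the main theorem from it. Section~\ref{sec:gap} proves Theorem~\ref{thm:gap}. The statement about slopes needed there is proved in Section~\ref{sec:slopes}, where we also check that partial captivity implies our hypothesis.

\section{Random perturbations and their transfer operators}\label{sec:model}

\subsection{The perturbation model}

We call a map of the form \eqref{eq:skew} a \emph{skew product} and write $f=(E,\tau)$. (The function called $\tau$ in \cite{NW} is $2\pi$ times ours.) Compositions of skew products are skew products.

Fix a skew product $f_0=(E_0,\tau_0)$. Let $k\ge2$ be the degree of $E_0$ and let $\lambda_0=\min E_0'$. We say that $\tau_0$ is \emph{cohomologous to a constant} if
\begin{equation}\label{eq:cob}
\tau_0=\varphi\circ E_0-\varphi+c\quad\text{for some }\varphi\in\Ci^1(\Sone,\R)\text{ and }c\in\R.
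\end{equation}
Choose $1<\lambda<\lambda_0$ and a number $M$ strictly larger than the supremum norms of $E_0'$, $E_0''$, $\tau_0'$ and $\tau_0''$. Set
\[
K=M/(\lambda-1),\quad\text{so that }(K+M)/\lambda=K.
\]
For $\delta>0$, let $\cU_\delta$ be the set of skew products $f=(E,\tau)$ with
\[
\lambda\le E'\le M,\qquad \abs{E''},\abs{\tau'},\abs{\tau''}\le M,\qquad d_{\Ci^1}(f,f_0)<\delta.
\]
It contains every skew product that is sufficiently close to $f_0$ in $\Ci^2$.

Let $\theta$ be a bi-measurable, measure-preserving bijection of a probability space $(\Omega,\mathcal F,\PP)$. A \emph{random perturbation} of $f_0$ is a family of measurable maps $f_\epsilon:\Omega\to\Ci^\infty(\T^2,\T^2)$, $\epsilon>0$, whose values are almost surely skew products, such that
\begin{equation}\label{eq:conv}
\esssup_\omega d_{\Ci^2}(f_\epsilon(\omega),f_0)\to0\quad\text{as }\epsilon\to0.
\end{equation}
For $\epsilon=0$ we take the constant map $\omega\mapsto f_0$. We write
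\[
f_\epsilon^{(n)}(\omega)=f_\epsilon(\theta^{n-1}\omega)\circ\cdots\circ f_\epsilon(\omega).
\]
This includes the model of \cite{NW}, where $\theta$ is also ergodic and \eqref{eq:conv} holds in $\Ci^\infty$.

\subsection{The transfer operator}

Integrals with no measure indicated are taken with respect to Lebesgue measure, and functions of $x$ are also regarded as functions on $\T^2$. The transfer operator of $f=(E,\tau)$ is
\[
\cL_fg(y,t)=\sum_{E(x)=y}\frac{g(x,t-\tau(x))}{E'(x)}.
\]
It is characterized by $\int(\phi\circ f)\,g=\int\phi\,\cL_fg$. In particular, it preserves integrals and $\cL_{G\circ F}=\cL_G\cL_F$. It maps functions of $x$ to functions of $x$, and differentiation gives
\begin{equation}\label{eq:deriv}
\partial_s\cL_fg=\cL_f\partial_sg,\qquad
\partial_x\cL_fg=\cL_f\bigg(\frac{\partial_xg-\tau'\partial_sg}{E'}-\frac{E''g}{(E')^2}\bigg).
\end{equation}
Our weights will be taken from the usual class of log-Lipschitz densities,
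\[
\cD=\Big\{h\in\Ci^\infty(\Sone): h>0,\ \textstyle\int h=1,\ \abs{h'}\le Kh\Big\}.
\]

\begin{lem}\label{lem:dist}
Every $h\in\cD$ satisfies $e^{-K}\le h\le e^K$. For $f\in\cU_\delta$ we have $\cL_f\cD\subset\cD$, and $\cL_f$ is bounded on $H^1(\T^2)$ uniformly in $f$.
\end{lem}

\begin{proof}
The function $\log h$ is $K$-Lipschitz and vanishes somewhere, which gives the first claim. By \eqref{eq:deriv},
\[
\abs{(\cL_fh)'}\le(K/\lambda+M/\lambda^2)\cL_fh\le K\cL_fh,
\]
which gives the second. The Cauchy--Schwarz inequality now yields $\abs{\cL_fg}^2\le\cL_f1\cdot\cL_f\abs{g}^2\le e^K\cL_f\abs{g}^2$. Hence $\cL_f$ is uniformly bounded on $L^2$, and by \eqref{eq:deriv} also on $H^1$.
\end{proof}

\subsection{Spectral properties}

The following estimate concerns arbitrary sequences of maps, and involves no randomness.

\begin{thm}\label{thm:gap}
Assume that $\tau_0$ is not cohomologous to a constant. Then there are $\delta>0$, $C>0$ and $0<\rho<1$ such that
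\[
\norm{\cL_{f_n}\cdots\cL_{f_1}g}_{H^1}\le C\rho^n\norm{g}_{H^1}
\]
for all $n\ge1$, all $f_1,\ldots,f_n\in\cU_\delta$ and all $g\in H^1(\T^2)$ with $\int g=0$.
\end{thm}

The proof is given in Section~\ref{sec:gap}. For the rest of the present section we assume the hypothesis of the theorem and fix $\delta$ and $\rho$. By \eqref{eq:conv} there is an $\epsilon_0>0$ such that $f_\epsilon(\omega)\in\cU_\delta$ almost surely when $0\le\epsilon<\epsilon_0$. For each such $\epsilon$, intersecting the $\theta$-iterates of a set of full measure gives a $\theta$-invariant set $\Omega_\epsilon$ of full measure on which $f_\epsilon(\omega)\in\cU_\delta$. We write $\cL_\omega^{(n)}$ for the transfer operator of $f_\epsilon^{(n)}(\omega)$.

\subsection{Invariant measures}

The invariant densities are classical objects, see Baladi, Kondah and Schmitt~\cite{BKS}. For completeness we recover them from Theorem~\ref{thm:gap}.

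\begin{prop}\label{prop:inv}
Let $0\le\epsilon<\epsilon_0$. There is a measurable family $(h_\omega)_{\omega\in\Omega_\epsilon}$ of probability densities in $H^1(\Sone)$ such that $\cL_\omega^{(1)}h_\omega=h_{\theta\omega}$. It is unique up to null sets, and it satisfies $e^{-K}\le h_\omega\le e^K$ and $\abs{h_\omega'}\le Ke^K$.
\end{prop}

\begin{proof}
The functions $h_{\omega,n}=\cL^{(n)}_{\theta^{-n}\omega}1$ belong to $\cD$ and are measurable in $\omega$. By Theorem~\ref{thm:gap},
\[
h_{\omega,n+1}-h_{\omega,n}=\cL^{(n)}_{\theta^{-n}\omega}\big(\cL^{(1)}_{\theta^{-n-1}\omega}1-1\big)
\]
is $\mathcal O(\rho^n)$ in $H^1$. Thus $h_{\omega,n}$ converges in $H^1(\Sone)$, and hence uniformly. The limit $h_\omega$ inherits the bounds of $\cD$, and it is invariant because $\cL_\omega^{(1)}h_{\omega,n}=h_{\theta\omega,n+1}$.

If $\hat h_\omega$ is another invariant family, put $a(\omega)=\norm{h_\omega-\hat h_\omega}_{H^1}$. Theorem~\ref{thm:gap} gives $a\circ\theta^n\le C\rho^na$ almost surely. Since $\theta$ preserves $\PP$, we get $\PP(a>t)\le\PP(C\rho^na>t)\to0$ for every $t>0$. So $a=0$ almost surely.
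\end{proof}

Set $d\mu_\omega=h_\omega(x)\,dx\,ds$. By uniqueness, these are the measures $\mu_\omega^\epsilon$ that appear in \cite[Theorem 1.6]{NW}.

\subsection{Decay of random correlation functions}

As in \cite{NW}, the quenched operational and classical correlation functions are
\begin{align*}
\Cor^{\mathrm{op}}_{\phi,\psi}(\omega,n)&=\int\phi\circ f_\epsilon^{(n)}(\omega)\cdot\bar\psi\,dx\,ds-\int\phi\,d\mu_{\theta^n\omega}\int\bar\psi\,dx\,ds,\\
\Cor^{\mathrm{cl}}_{\phi,\psi}(\omega,n)&=\int\phi\circ f_\epsilon^{(n)}(\omega)\cdot\bar\psi\,d\mu_\omega-\int\phi\,d\mu_{\theta^n\omega}\int\bar\psi\,d\mu_\omega.
\end{align*}
The following is our main theorem. For partially captive $f_0$ and smooth observables it gives \cite[Theorem 1.6]{NW}.

\begin{thm}\label{thm:main}
Let $\{f_\epsilon\}$ be a random perturbation of $f_0$. Assume that $f_0$ is partially captive (see Definition~\ref{def:pc}) or, more generally, that $\tau_0$ is not cohomologous to a constant. Then there are $\epsilon_0>0$, $C>0$ and $0<\rho<1$ such that
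\[
\abs{\Cor^{\mathrm{op}}_{\phi,\psi}(\omega,n)}+\abs{\Cor^{\mathrm{cl}}_{\phi,\psi}(\omega,n)}
\le C\rho^n\norm{\phi}_{L^2}\norm{\psi}_{H^1}
\]
for all $0\le\epsilon<\epsilon_0$, all $\omega$ in the set $\Omega_\epsilon$ of full measure, all $n\ge1$, and all $\phi\in L^2(\T^2)$ and $\psi\in H^1(\T^2)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:pc} below, the first assumption implies the second. The function $g=\bar\psi-h_\omega\int\bar\psi$ has integral zero, and $\norm{g}_{H^1}$ is at most a fixed multiple of $\norm{\psi}_{H^1}$. Since $\cL_\omega^{(n)}h_\omega=h_{\theta^n\omega}$, we have
\[
\Cor^{\mathrm{op}}_{\phi,\psi}(\omega,n)=\int\phi\,\cL_\omega^{(n)}g,
\]
and Theorem~\ref{thm:gap} gives the required bound. For the classical correlations, note that $\Cor^{\mathrm{cl}}_{\phi,\psi}(\omega,n)=\Cor^{\mathrm{op}}_{\phi,h_\omega\psi}(\omega,n)$. Multiplication by $h_\omega$ is uniformly bounded on $H^1$ by Proposition~\ref{prop:inv}, so the same bound applies.
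\end{proof}

\begin{rmk}
The cohomological hypothesis cannot be weakened. If \eqref{eq:cob} holds, then $\Phi=e^{2\pi i(s-\varphi(x))}$ satisfies $\Phi\circ f_0=e^{2\pi ic}\Phi$, so $f_0$ itself is not mixing.
\end{rmk}

\begin{rmk}
As in \cite[Theorem 1.6]{NW}, no particular value of $\rho$ is claimed. We do not reprove the intermediate results \cite[Theorems 1.4 and 1.5]{NW}, which describe the individual Fourier modes on $H^m$ and give an explicit rate for the high ones.
\end{rmk}

\section{The proof of Theorem \ref{thm:gap}}\label{sec:gap}

Transfer operators preserve real functions, and they are bounded on $H^1$ by Lemma~\ref{lem:dist}. It is therefore enough to consider real $\Ci^\infty$ functions, and we do so throughout this section. For $h\in\cD$, write
\[
\langle u,w\rangle_h=\int_{\T^2}uw\,h,\qquad\norm{u}_h^2=\langle u,u\rangle_h,\qquad
[u]_h^2=\norm{u}_h^2+\norm{\partial_su}_h^2,
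\]
and $\norm{\nabla u}_h^2=\norm{\partial_xu}_h^2+\norm{\partial_su}_h^2$.

\subsection{Slopes}

The \emph{slope} of a skew product $F=(E,\tau)$ is the function $S=\tau'/E'$ on $\Sone$. The differential of $F$ at $(x,s)$ maps the horizontal line to the line of slope $S(x)$. The hypothesis on $\tau_0$ is used only through the next proposition, which is proved in $\S$\ref{sub:slopes}.

\begin{prop}\label{prop:slopes}
Assume that $\tau_0$ is not cohomologous to a constant. Then there are $\delta>0$, $\kappa>0$ and $m\ge1$ with the following property. If $F=(E,\tau)$ is a composition of at least $m$ maps in $\cU_\delta$, with slope $S$, and if $h\in\cD$, then
\[
\sum_{E(x)=y}\frac{h(x)}{E'(x)}\big(\xi+S(x)\eta\big)^2\ge\kappa^2(\xi^2+\eta^2)\,\cL_Fh(y)
\]
for all $y\in\Sone$ and $\xi,\eta\in\R$.
\end{prop}

Since $\kappa$ does not depend on the number of maps, we can fix $N\ge m$ such that
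\begin{equation}\label{eq:N}
\lambda^{-N}\le\kappa/2.
\end{equation}

\subsection{An orthogonal decomposition}

Let $F=(E,\tau)$ be a composition of $N$ maps in $\cU_\delta$. Let $h\in\cD$ and put $\tilde h=\cL_Fh\in\cD$. Define
\[
Uv=v\circ F,\qquad Pu=\cL_F(hu)/\tilde h.
\]
Then $U:L^2(\tilde h)\to L^2(h)$ is an isometry and $P$ is its adjoint. Hence $UP$ is the orthogonal projection onto the range of $U$. Given $u$, we write
\[
v=Pu,\qquad w=Uv,\qquad r=u-w,
\]
so that $r$ is orthogonal to the range of $U$. Both $U$ and $P$ commute with $\partial_s$. Applying Pythagoras' theorem to $u$ and to $\partial_su$, we get
\begin{equation}\label{eq:pyth}
[r]_h^2=[u]_h^2-[v]_{\tilde h}^2.
\end{equation}

\subsection{The energy inequality}

\begin{lem}\label{lem:energy}
There is a constant $A>0$, independent of $F$, $h$ and $u$, such that
\begin{equation}\label{eq:energy}
\norm{\nabla v}_{\tilde h}^2\le\tfrac12\norm{\nabla u}_h^2+A\big([u]_h^2-[v]_{\tilde h}^2\big).
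\end{equation}
\end{lem}

\begin{proof}
Let $X=(E')^{-1}\partial_x$, and denote partial derivatives of $v$ by subscripts. The chain rule gives
\begin{equation}\label{eq:chain}
Xw=XUv=Uv_x+S\,Uv_s.
\end{equation}
Change variables by $F$ and apply Proposition~\ref{prop:slopes} with $(\xi,\eta)=\nabla v(y,t)$ to obtain
\begin{equation}\label{eq:lower}
\norm{Xw}_h^2=\int_{\T^2}\sum_{E(x)=y}\frac{h(x)}{E'(x)}\big(v_x(y,t)+S(x)v_s(y,t)\big)^2\,dy\,dt
\ge\kappa^2\norm{\nabla v}_{\tilde h}^2.
\end{equation}
On the other hand, $E'\ge\lambda^N$, so \eqref{eq:N} gives
\begin{equation}\label{eq:upper}
\norm{Xu}_h\le\tfrac12\kappa\norm{\nabla u}_h.
\end{equation}
To compare these two bounds we use the identity
\begin{equation}\label{eq:split}
\norm{Xw}_h^2=\langle Xw,Xu\rangle_h-\langle Xw,Xr\rangle_h.
\end{equation}

Consider the last term. Integration by parts in $x$ gives
\[
\langle Xw,Xr\rangle_h=-\langle X^2w+b\,Xw,\,r\rangle_h,\qquad b=\frac{h'}{hE'}-\frac{E''}{(E')^2}.
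\]
Applying $X$ to \eqref{eq:chain}, and using that $S$ depends only on $x$, we find
\[
X^2w=Uv_{xx}+\partial_s\big(2S\,Uv_x+S^2Uv_s\big)+(XS)\,Uv_s.
\]
The first term lies in the range of $U$, so it is orthogonal to $r$. In the second term we move $\partial_s$ onto $r$, which is allowed because $h$ does not depend on $s$. This leaves
\begin{equation}\label{eq:key}
\langle Xw,Xr\rangle_h=\big\langle 2S\,Uv_x+S^2Uv_s,\,\partial_sr\big\rangle_h
-\big\langle b\,Uv_x+(bS+XS)\,Uv_s,\,r\big\rangle_h,
\end{equation}
which contains only first derivatives of $v$. The functions $S$, $XS$ and $b$ involve only $h'/h$ and the first two derivatives of $E$ and $\tau$, so they are bounded in terms of $\lambda$, $M$ and $N$. As $U$ is an isometry, \eqref{eq:key} and \eqref{eq:lower} give
\[
\abs{\langle Xw,Xr\rangle_h}\le C_0\norm{\nabla v}_{\tilde h}[r]_h\le C_0\kappa^{-1}\norm{Xw}_h[r]_h,
\]
where $C_0=C_0(\lambda,M,N)>0$.

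Insert this and \eqref{eq:upper} in \eqref{eq:split}, and cancel a factor $\norm{Xw}_h$. Together with \eqref{eq:lower} we obtain
\[
\kappa\norm{\nabla v}_{\tilde h}\le\norm{Xw}_h\le\tfrac12\kappa\norm{\nabla u}_h+C_0\kappa^{-1}[r]_h.
\]
Squaring and using \eqref{eq:pyth} proves \eqref{eq:energy} with $A=2C_0^2\kappa^{-4}$.
\end{proof}

\subsection{Contraction of the energy}

Define
\[
\cE_h(u)=\tfrac12\norm{\nabla u}_h^2+A[u]_h^2.
\]
Then \eqref{eq:energy} reads
\begin{equation}\label{eq:diss}
\cE_{\tilde h}(v)+\tfrac12\norm{\nabla v}_{\tilde h}^2\le\cE_h(u).
\end{equation}
Suppose that $\int uh=0$, so that $\int v\tilde h=0$. By Lemma~\ref{lem:dist} and the Poincar\'e inequality $\norm{v-\int v}_{L^2}\le\norm{\nabla v}_{L^2}$ on $\T^2$,
\[
\norm{v}_{\tilde h}^2\le\norm{v-\textstyle\int v}_{\tilde h}^2\le e^K\norm{\nabla v}_{L^2}^2\le e^{2K}\norm{\nabla v}_{\tilde h}^2.
\]
Hence $\frac12\norm{\nabla v}_{\tilde h}^2\ge\beta\,\cE_{\tilde h}(v)$ with $\beta=(1+2A(1+e^{2K}))^{-1}$, and \eqref{eq:diss} gives
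\begin{equation}\label{eq:contr}
\cE_{\tilde h}(Pu)\le(1+\beta)^{-1}\cE_h(u).
\end{equation}

Now let $f_1,f_2,\ldots\in\cU_\delta$ and $\int g=0$. For $j\ge0$, set
\[
h_j=\cL_{f_{jN}}\cdots\cL_{f_1}1\in\cD,\qquad u_j=h_j^{-1}\,\cL_{f_{jN}}\cdots\cL_{f_1}g,
\]
with $h_0=1$ and $u_0=g$. Then $\int u_jh_j=0$, and $u_{j+1}=Pu_j$ for the choice $h=h_j$ and $F=f_{(j+1)N}\circ\cdots\circ f_{jN+1}$. By \eqref{eq:contr},
\[
\cE_{h_j}(u_j)\le(1+\beta)^{-j}\cE_1(g).
\]
The functions $h$, $1/h$ and $h'$ are bounded uniformly for $h\in\cD$, so $\cE_h(u)$ and $\norm{hu}_{H^1}^2$ are uniformly comparable. This proves Theorem~\ref{thm:gap} for $n=jN$, with $\rho=(1+\beta)^{-1/(2N)}$. For general $n$ there are fewer than $N$ further factors, and these only change the constant $C$, by Lemma~\ref{lem:dist}. \qed

\section{Analysis of the cohomological condition}\label{sec:slopes}

\subsection{Proof of Proposition \ref{prop:slopes}}\label{sub:slopes}

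Write $E_F$ and $S_F$ for the base map and the slope of a skew product $F$. The chain rule gives
\begin{equation}\label{eq:cocycle}
S_{G\circ F}=S_G\circ E_F+\frac{S_F}{E_G'\circ E_F}.
\end{equation}
Since $(M+K)/\lambda=K$, induction shows that $\abs{S_F}\le K$ for every composition $F$ of maps in $\cU_\delta$. If $G$ is a composition of $n$ maps in $\cU_\delta$, it follows that
\begin{equation}\label{eq:tail}
\abs{S_{G\circ F}-S_G\circ E_F}\le K\lambda^{-n}.
\end{equation}
Let $\sigma_F^+(y)$ and $\sigma_F^-(y)$ be the maximum and the minimum of $S_F$ on $E_F^{-1}(y)$. These are continuous functions of $y$.

\emph{Step 1: the unperturbed map.} By \eqref{eq:tail}, the functions $\sigma^\pm_{f_0^n}$ converge uniformly to continuous functions $\sigma^\pm$, with error at most $K\lambda^{-n}$. Take $G=f_0$ and $F=f_0^n$ in \eqref{eq:cocycle} and let $n\to\infty$. This gives
\begin{equation}\label{eq:sandwich}
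E_0'\cdot\sigma^-\circ E_0\le\tau_0'+\sigma^-\le\tau_0'+\sigma^+\le E_0'\cdot\sigma^+\circ E_0.
\end{equation}
So the open set $\{\sigma^+>\sigma^-\}$ is forward invariant under $E_0$. Every arc is mapped onto $\Sone$ by some iterate of $E_0$, so this set is either empty or all of $\Sone$.

Suppose that it is empty. Then \eqref{eq:sandwich} gives $E_0'\cdot\sigma\circ E_0=\tau_0'+\sigma$ for $\sigma=\sigma^+=\sigma^-$. Integrating, we get $k\int\sigma=\int\sigma$, so $\int\sigma=0$ and $\sigma=\varphi'$ for some $\varphi\in\Ci^1(\Sone,\R)$. Then $\tau_0-\varphi\circ E_0+\varphi$ is constant, contrary to the hypothesis. We conclude that $\sigma^+-\sigma^-\ge4\gamma$ for some $\gamma>0$.

\emph{Step 2: perturbation.} Choose $m$ with $2K\lambda^{-m}\le\gamma$, so that $\sigma^+_{f_0^m}-\sigma^-_{f_0^m}\ge3\gamma$. Let $G$ be a composition of $m$ maps in $\cU_\delta$. As $\delta\to0$, the slope of $G$ and the inverse branches of $E_G$ converge uniformly to those of $f_0^m$. We can therefore fix $\delta$ so that
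\[
\sigma_G^+-\sigma_G^-\ge2\gamma\quad\text{for all such }G.
\]

\emph{Step 3: the lower bound.} Write the given composition as $F=G\circ H$, where $G$ consists of the last $m$ maps. (If there are only $m$ maps, $H$ is the identity, with slope $0$.) Fix $y$, and choose $z_\pm\in E_G^{-1}(y)$ with $S_G(z_+)-S_G(z_-)\ge2\gamma$. The sets $I_\pm=E_H^{-1}(z_\pm)$ are contained in $E_F^{-1}(y)$, and \eqref{eq:tail} gives
\[
S_F(x_+)-S_F(x_-)\ge\gamma\quad\text{for all }x_+\in I_+,\ x_-\in I_-.
\]
By Lemma~\ref{lem:dist}, each of these two sets carries a definite share of the total weight:
\begin{equation}\label{eq:weight}
\sum_{x\in I_\pm}\frac{h(x)}{E_F'(x)}=\frac{\cL_Hh(z_\pm)}{E_G'(z_\pm)}\ge e^{-K}M^{-m}\ge e^{-2K}M^{-m}\,\cL_Fh(y).
\end{equation}
Given $\xi$ and $\eta$, let $a_\pm=\min_{x\in I_\pm}\abs{\xi+S_F(x)\eta}$ and $a=\max(a_+,a_-)$. Then $\gamma\abs{\eta}\le2a$ and $\abs{\xi}\le a+K\abs{\eta}$, so
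\[
a\ge c\,(\abs{\xi}+\abs{\eta}),\qquad c=\gamma/(\gamma+2K+2).
\]
In the sum in Proposition~\ref{prop:slopes}, keep only the terms from a set $I_\pm$ for which $a_\pm=a$. By \eqref{eq:weight}, the proposition follows with $\kappa=c\,e^{-K}M^{-m/2}$. \qed

\subsection{Relation to partial captivity}

We recall the condition of Faure~\cite{Faure}, in the form used in \cite{NW}. Write $f_0^n=(E_0^n,\tau_0^{(n)})$, and fix $R>\norm{\tau_0'}_{L^\infty}/(\lambda_0-1)$. The radius chosen in \cite{NW} satisfies this inequality after the rescaling by $2\pi$.

\begin{dfn}\label{def:pc}
Let
\[
\mathcal N(n)=\max_{y\in\Sone,\ \abs{\eta}\le R}\#\big\{x\in E_0^{-n}(y):\abs{(E_0^n)'(x)\,\eta+(\tau_0^{(n)})'(x)}\le R\big\}.
\]
The map $f_0$ is \emph{partially captive} if $n^{-1}\log\mathcal N(n)\to0$ as $n\to\infty$.
\end{dfn}

The last lemma is known, see \cite[Appendix A]{Faure} and \cite{NTW}. We include the short proof.

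\begin{lem}\label{lem:pc}
If $f_0$ is partially captive, then $\tau_0$ is not cohomologous to a constant.
\end{lem}

\begin{proof}
Suppose that \eqref{eq:cob} holds. Then $E_0'\cdot\varphi'\circ E_0=\tau_0'+\varphi'$, so
\[
\lambda_0\norm{\varphi'}_{L^\infty}\le\norm{\tau_0'}_{L^\infty}+\norm{\varphi'}_{L^\infty},
\]
and hence $\abs{\varphi'}\le R$. Moreover, $\tau_0^{(n)}=\varphi\circ E_0^n-\varphi+nc$. Taking $\eta=-\varphi'(y)$, we get
\[
(E_0^n)'(x)\,\eta+(\tau_0^{(n)})'(x)=-\varphi'(x)\in[-R,R]
\]
for all $x\in E_0^{-n}(y)$. Thus $\mathcal N(n)=k^n$, and $f_0$ is not partially captive.
\end{proof}

\end{document}
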